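\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathbb{M}}
\def\Q{\mathbb{Q}}
\def\cN{\mathbf{N}}
\def\I{\mathbf{1}}
\def\D{\,\mathrm{d}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bo{\mathbf{0}}
\DeclareMathOperator{\V}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\title{\bf Non-hyperuniformity of Gibbs point processes:\\ the sharp range of interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a stationary marked Gibbs point process with positive finite intensity is not hyperuniform if the expected decrease of its Papangelou intensity, caused by one additional point, is integrable in the position of that point. No stability or higher moment assumption is made, attraction is unrestricted, and the condition has to be checked only on a local event. This covers Voronoi, nearest neighbour and quermass interactions at all temperatures. The integrability condition is sharp. For a class of bounded repulsive pair potentials, including potentials with a Riesz tail $\beta|x|^{-s}$, $s>d/2$, we show in every dimension and at every density that tempered Gibbs processes exist and are hyperuniform if and only if the potential is not integrable.
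\end{abstract}

\section{Introduction}

Let $\Gamma$ be a stationary point process in $\R^d$ and let $N_\Lambda$ be its number of points in $\Lambda$. Following \cite{TS03}, one calls $\Gamma$ \textit{hyperuniform} if
$$\lim_{R\to\infty}\frac{\V(N_{B(0,R)})}{|B(0,R)|}=0 .$$
For particles in equilibrium, this expresses incompressibility. It is expected to occur under long range repulsion and to be impossible under short range forces; see \cite{L22}. Our aim is to locate the boundary between the two behaviours.

Non-hyperuniformity for pair potentials goes back to Ginibre \cite{G67} and Ruelle \cite{R70}. Xia and Yukich \cite{XY15} obtained volume order variances for a class of Gibbs processes dominated by a Poisson process. The most general criterion we know of is due to Dereudre and Flimmel \cite{DF24}. It is stated in terms of the Papangelou intensity $\lambda^*$. Without marks, it requires
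\begin{equation}\label{DF}
\E\lambda^*(0,\Gamma)^{2\alpha_1}<\infty,\qquad
\int_{|y|>\delta}\Big(\E\Big|1-\frac{\lambda^*(0,\Gamma\cup y)}{\lambda^*(0,\Gamma)}\Big|^{\alpha_2}\Big)^{1/\alpha_2}\D y<\infty
\end{equation}
for conjugate exponents $\alpha_1,\alpha_2>1$, or else a second moment of $\lambda^*$ and a deterministic integrable bound on the quantity in absolute value. In applications, these assumptions lead to superstability for pair potentials, to exponential moments for random radii, and to high temperature for Voronoi interactions. Recently, Frommer and Hanke \cite{FH26} extended the argument to a lower bound on the whole structure factor, for superstable pair potentials with an integrable majorant at infinity.

We replace \eqref{DF} by the single condition
\begin{equation}\label{simple}
\int_{\R^d}\E\big(\lambda^*(0,\Gamma)-\lambda^*(0,\Gamma\cup y)\big)_+\D y<\infty ,
\end{equation}
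and in fact by a localized version of it. Condition \eqref{simple} follows from either set of assumptions in \cite{DF24}. It involves only first moments and only the repulsive part of the interaction. It removes all three restrictions above, and it also bounds the structure factor from below at every frequency. The argument of \cite{G67,R70,DF24} amounts to correlating $N_\Lambda$ with $N_\Lambda-\int_\Lambda\lambda^*$. We keep this idea, but give each point the weight $1/(1+\lambda^*)$, familiar from heat-bath dynamics. For this weight, the kernel in the variance formula of Baddeley, M{\o}ller and Pakes \cite{BMP08} factorizes. It has the sign of the interaction and is bounded above by the integrand in \eqref{simple}.

We then prove a converse. Below every non-integrable decreasing function there is a repulsive pair potential with a hyperuniform Gibbs process, and within a natural class of potentials hyperuniformity is equivalent to non-integrability. This part builds on the Bochner identity for birth and death dynamics \cite{KL05,BCDP06} and on the observation of Kondratiev, Kuna and Ohlerich \cite{KKO13} that positive definiteness of $1-e^{-\Phi}$ gives a spectral gap at all activities. G\"obel et al.\ \cite{GJMPPS26} deduced from it the absence of phase transition for exponentially decaying potentials. Here we turn the identity into an inequality of Brascamp--Lieb type \cite{BL76} and apply it to non-integrable potentials. Hyperuniformity for singular long range potentials is known in particular models, such as the circular Riesz gas \cite{B21} and the planar one-component plasma \cite{Le26}. Our converse requires a bounded core, and it does not settle the problem for the unmodified Riesz gas.

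Section \ref{S2} contains the notation and the three main theorems. Sufficient conditions for our assumption are collected in Section \ref{S3} and applied to examples in Section \ref{S4}. The remaining proofs are in Section \ref{S5}.

\section{Main results}\label{S2}

\subsection{Notation}

Let $\M$ be a complete separable metric space of marks with a probability measure $\Q$. A finite reference measure on $\M$ can be normalized by rescaling $\lambda^*$. We equip $E=\R^d\times\M$ with $\nu=\mathrm{Leb}\otimes\Q$ and write $\bx=(x,m)$, $\by=(y,m')$ and $\bo=(0,m)$. In unmarked models, $\M$ is a single point.

Let $\cN$ be the space of sets $\gamma\subset E$ such that $\gamma_\Lambda=\gamma\cap(\Lambda\times\M)$ is finite for bounded $\Lambda$. We omit the braces in $\gamma\cup\{\bx\}$ and put $D_\bx F(\gamma)=F(\gamma\cup\bx)-F(\gamma)$. A \textit{test function} is a bounded measurable $f:\R^d\to\R$ with compact support, and $N(f)=\sum_{\bx\in\Gamma}f(x)$. Balls are closed, $\langle\cdot,\cdot\rangle$ is the usual pairing on $\R^d$, and $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\D x$. Variances may be infinite.

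\subsection{Gibbs point process}

\begin{defn}
A point process $\Gamma$ is a \textit{Gibbs point process} with Papangelou intensity $\lambda^*:E\times\cN\to[0,\infty)$ if, for all measurable $h\geq0$,
\begin{equation}\tag{GNZ}\label{GNZ}
\E\sum_{\bx\in\Gamma}h(\bx,\Gamma\setminus\bx)=\E\int_E h(\bx,\Gamma)\lambda^*(\bx,\Gamma)\,\nu(\mathrm{d}\bx).
\end{equation}
\end{defn}

Gibbs processes on $\R^d$ are always assumed stationary, with a translation invariant $\lambda^*$ and with intensity
$$\rho=\int_\M\E\lambda^*(\bo,\Gamma)\,\Q(\mathrm{d}m)\in(0,\infty).$$
Our lower bounds hold for every such solution of \eqref{GNZ}. Existence is addressed only in Theorem \ref{thm3} and its corollaries.

\begin{defn}
A \textit{cut-off} of range $r\geq0$ is a measurable, translation invariant function $\chi:E\times\cN\to\{0,1\}$ such that $\chi(\bx,\gamma\cup\by)=\chi(\bx,\gamma)$ for $|x-y|>r$, and
$$\theta:=\int_\M\E\Big[\chi(\bo,\Gamma)\frac{\lambda^*(\bo,\Gamma)}{1+\lambda^*(\bo,\Gamma)}\Big]\Q(\mathrm{d}m)>0 .$$
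Its \textit{repulsion function} is $\kappa(y)=2\rho$ for $|y|\leq r$ and, for $|y|>r$,
$$\kappa(y)=\int_{\M^2}\E\Big[\chi(\bo,\Gamma)\chi(\by,\Gamma)\big(\lambda^*(\bo,\Gamma)-\lambda^*(\bo,\Gamma\cup\by)\big)_+\Big]\Q(\mathrm{d}m)\Q(\mathrm{d}m').$$
\end{defn}

The constant $\chi\equiv1$ is always a cut-off of range $0$.

\begin{defn}
An unmarked Gibbs process has \textit{pair potential} $\Phi:\R^d\to\R\cup\{\infty\}$, an even function, if
$$\lambda^*(x,\gamma\cup y)=\lambda^*(x,\gamma)e^{-\Phi(x-y)}\qquad\text{for distinct }x,y\notin\gamma .$$
We write $K=1-e^{-\Phi}$. The inverse temperature is absorbed in $\Phi$.
\end{defn}

This includes $\lambda^*(x,\gamma)=z\exp\{-\sum_{y\in\gamma}\Phi(x-y)\}$, as well as sums that converge only after a neutralizing background is subtracted.

\subsection{Main results}

The first theorem holds for interactions of any range.

\begin{theo}\label{thm1}
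Let $\Gamma$ be a Gibbs point process and $\chi$ a cut-off. For every bounded Borel set $\Lambda$ with $|\Lambda|>0$,
\begin{equation}\label{main}
\V(N_\Lambda)\geq\E\V(N_\Lambda\mid\Gamma_{\Lambda^c})\geq
\frac{\theta^2|\Lambda|^2}{\theta|\Lambda|+\int_\Lambda\int_\Lambda\kappa(y-x)\D x\D y}.
\end{equation}
In particular, if
\begin{equation}\tag{R}\label{R}
J:=\int_{\R^d}\kappa(y)\D y<\infty ,
\end{equation}
then $\V(N_\Lambda)\geq\frac{\theta^2}{\theta+J}|\Lambda|$ and $\Gamma$ is not hyperuniform.
\end{theo}

For $\chi\equiv1$ and without marks, \eqref{R} is \eqref{simple}. Although it is one-sided, it also controls signed linear statistics and general functionals.

\begin{theo}\label{thm2}
Assume \eqref{R}. Every square integrable $F=F(\Gamma)$ satisfies
$$\V(F)\geq\frac1{2(\theta+J)}\int_{\R^d}\Big(\int_\M\E\Big[\frac{\chi(\bx,\Gamma)\lambda^*(\bx,\Gamma)}{1+\lambda^*(\bx,\Gamma)}D_\bx F\Big]\Q(\mathrm{d}m)\Big)^2\D x .$$
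In particular, for all test functions $f$,
\begin{equation}\label{spectral}
\V(N(f))\geq\frac{\theta^2}{2(\theta+J)}\|f\|_2^2 .
\end{equation}
\end{theo}

For the converse, let $w(x)=(1-|x|)_+^{d+1}$. We consider pair potentials such that
\begin{equation}\tag{M}\label{M}
K(x)=\int_{(0,\infty)}w(x/\ell)\,\mu(\mathrm{d}\ell),\qquad 0<\mu((0,\infty))<1,\qquad K\in L^2(\R^d),
\end{equation}
where $\mu$ is a positive measure. Such a potential is bounded, continuous, non-negative and radially non-increasing. Since it need not be integrable, we specify how the local energy is summed.

\begin{defn}\label{tempered}
A Gibbs process with pair potential $\Phi$ satisfying \eqref{M} is \textit{tempered} if $\lambda^*(0,\Gamma)$ is almost surely positive and square integrable and if, for some $z>0$,
$$\log\lambda^*(0,\Gamma)+\sum_{y\in\Gamma_\Delta}\Phi(y)-\rho\int_\Delta\Phi\;\longrightarrow\;\log z\quad\text{in }L^2$$
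as $\dist(0,\Delta^c)\to\infty$, with $\Delta$ ranging over bounded Borel sets.
\end{defn}

\begin{theo}\label{thm3}
Let $\Phi$ satisfy \eqref{M}.
\begin{enumerate}
\item[(i)] For every $\rho>0$ there is a tempered Gibbs process with pair potential $\Phi$ and intensity $\rho$.
\item[(ii)] Every tempered Gibbs process with pair potential $\Phi$ satisfies, for all test functions $f$,
\begin{equation}\label{upper}
\V(N(f))\leq\frac1{(2\pi)^d}\int_{\R^d}\frac{\rho}{1+\rho\hat K(\xi)}\,|\hat f(\xi)|^2\D\xi .
\end{equation}
\item[(iii)] Such a process is hyperuniform if and only if $\int_{\R^d}\Phi=\infty$.
\end{enumerate}
\end{theo}

\begin{rema}[Sharpness]
Corollary \ref{C2} below shows that no weaker decay condition can replace the integrability in \eqref{R}. Corollary \ref{C3} shows that \eqref{main} also gives the correct order of the variance for a range of non-integrable interactions.
\end{rema}

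\section{Conditions for (R)}\label{S3}

Write $t_y=\lambda^*(\bo,\Gamma\cup\by)/\lambda^*(\bo,\Gamma)$, with $t_y=1$ if the denominator vanishes. In the next statement, $\|\cdot\|_\alpha$ is the norm of $L^\alpha(\Q\otimes\Q\otimes\P)$.

\begin{prop}\label{P1}
Each of the following conditions implies \eqref{R} for some cut-off.
\begin{enumerate}
\item[(i)] For some conjugate $\alpha_1,\alpha_2\in[1,\infty]$ and some $\delta\geq0$,
$$\|\lambda^*(\bo,\Gamma)\|_{\alpha_1}<\infty\qquad\text{and}\qquad\int_{|y|>\delta}\|(1-t_y)_+\|_{\alpha_2}\D y<\infty .$$
\item[(ii)] There is a cut-off $\chi$ of range $r$ such that $\lambda^*(\bx,\gamma\cup\by)\geq\lambda^*(\bx,\gamma)$ whenever $|x-y|>r$ and $\chi(\bx,\gamma)=\chi(\by,\gamma)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take $\chi\equiv1$. Use $\kappa\leq2\rho$ on $B(0,\delta)$ and H\"older's inequality outside. For (ii), $\kappa$ vanishes outside $B(0,r)$.
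\end{proof}

\begin{rema}[Comparison with \cite{DF24}]
The case $(\alpha_1,\alpha_2)=(1,\infty)$ of (i) gives Theorem 1 of \cite{DF24} without its second moment assumption. The case $1<\alpha_1<\infty$ gives Theorem 2 of \cite{DF24} with the moment of order $2\alpha_1$ reduced to order $\alpha_1$. The endpoint $\alpha_2=1$ is now allowed, and only the positive part of $1-t_y$ matters.
\end{rema}

For geometric interactions we use the following cut-off. Let $\chi_{k,\ell}(x,\gamma)=1$ if every ball of radius $\ell$ centred in $B(x,10\ell)$ contains at least $k$ points of $\gamma$, and let $\chi_{k,\ell}(x,\gamma)=0$ otherwise.

\begin{prop}\label{P2}
For every unmarked Gibbs process and every $k\geq1$, the function $\chi_{k,\ell}$ is a cut-off of range $11\ell$ when $\ell$ is large enough.
\end{prop}

\begin{proof}
Only $\theta>0$ needs an argument. A stationary process is almost surely empty or infinite. Hence \eqref{GNZ} gives $\E[\lambda^*(0,\Gamma);\Gamma=\emptyset]=0$, and the event $\{\lambda^*(0,\Gamma)>0,\ \Gamma\neq\emptyset\}$ has positive probability. There is a family of $C_d$ balls of radius $\ell/2$, with $C_d$ independent of $\ell$, such that every ball in the definition of $\chi_{k,\ell}(0,\cdot)$ contains one of them. Therefore
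$$\P\big(\Gamma\neq\emptyset,\ \chi_{k,\ell}(0,\Gamma)=0\big)\leq C_d\,\P\big(\Gamma\neq\emptyset,\ N_{B(0,\ell/2)}<k\big)\longrightarrow0 .\qedhere$$
\end{proof}

\section{Examples}\label{S4}

\subsection{Pair potentials}

For a pair potential and $\chi\equiv1$ we have $\kappa=\rho K_+$. This gives the first part of the next statement, where neither stability nor lower regularity is assumed. The second part exploits cancellations in the tail.

\begin{coro}\label{C1}
Let $\Gamma$ have pair potential $\Phi$. Assume that
\begin{enumerate}
\item[(i)] $\int(1-e^{-\Phi})_+<\infty$, or
\item[(ii)] outside a ball, $\Phi$ equals an even function $\Phi_0\in L^2\cap L^\infty$ with $\hat\Phi_0$ bounded above.
\end{enumerate}
Then $\V(N(f))\geq c_0\|f\|_2^2$ for some $c_0>0$ and all test functions $f$. In particular, $\Gamma$ is not hyperuniform.
\end{coro}

Part (ii) applies to $\Phi_0(x)=\Omega(x/|x|)|x|^{-d}\I\{|x|>1\}$ with $\Omega$ smooth, even and of mean zero on the sphere, since $\hat\Phi_0$ is then bounded \cite[Chapter II]{S70}. An example is the interaction of aligned dipoles in $\R^3$, whose positive part is not integrable.

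The next two results follow from Theorems \ref{thm1} and \ref{thm3}.

\begin{coro}\label{C2}
Let $\psi:[0,\infty)\to(0,\infty)$ be non-increasing with $\int_{\R^d}\psi(|x|)\D x=\infty$. For every $\rho>0$ there is a hyperuniform Gibbs process of intensity $\rho$, with $\E\lambda^*(0,\Gamma)^2<\infty$, whose pair potential satisfies $0\leq\Phi(x)\leq\psi(|x|)$.
\end{coro}

\begin{coro}[Riesz tails]\label{C3}
Let $\beta>0$ and $s>d/2$. There is a potential satisfying \eqref{M} and equal to $\beta|x|^{-s}$ outside a ball, with the following property. Its tempered Gibbs processes, at any intensity, are hyperuniform if and only if $s\leq d$, and as $R\to\infty$,
$$\V(N_{B(0,R)})\asymp\begin{cases}R^d,& s>d,\\ R^d/\log R,& s=d,\\ R^s,& \max\{d-1,d/2\}<s<d.\end{cases}$$
\end{coro}

The proofs of Corollaries \ref{C1}(ii), \ref{C2} and \ref{C3} are given in Section \ref{S5}.

\subsection{Widom--Rowlinson and quermass models}

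Let the marks be radii and put $L(\gamma)=\bigcup_{(x,m)\in\gamma}B(x,m)$. Let $W$ be a linear combination of intrinsic volumes. By additivity of $W$, the energy $W(L(\gamma))$ leads to
$$\lambda^*(\bx,\gamma)=z\exp\big\{-W(B(x,m))+W(B(x,m)\cap L(\gamma))\big\}.$$
We set $\lambda^*=0$ if this is undefined. The Widom--Rowlinson model corresponds to a positive multiple of the volume.

\begin{coro}
For any such $W$ and any distribution of radii, no Gibbs process of this model is hyperuniform.
\end{coro}

\begin{proof}
For large $m_0$, the function $\chi=\I\{m\leq m_0\}$ is a cut-off, to which we assign the range $2m_0$. If $m,m'\leq m_0$ and $|x-y|>2m_0$, the two balls are disjoint, so $\lambda^*(\bx,\gamma\cup\by)=\lambda^*(\bx,\gamma)$. Apply Proposition \ref{P1}(ii).
\end{proof}

\subsection{Voronoi interaction}

Let $C(v,\gamma)$ be the Voronoi cell of $v\in\gamma$, and let $\Psi$ be a real measurable function on closed convex sets. Consider
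$$\lambda^*(x,\gamma)=z\exp\Big\{-\beta\Psi(C(x,\gamma\cup x))-\beta\sum_{v\in\gamma}\big[\Psi(C(v,\gamma\cup x))-\Psi(C(v,\gamma))\big]\Big\},$$
with $\lambda^*=0$ if the sum is undefined. In \cite{DF24}, $\Psi$ is sub-additive, increasing and controlled by the volume, and $\beta$ is small.

\begin{coro}
For any $\Psi$, $z$ and $\beta$, no Gibbs process of this model is hyperuniform.
\end{coro}

\begin{proof}
Let $\chi_{1,\ell}(0,\gamma)=1$ and $|y|>11\ell$. In any configuration containing $\gamma$, the cell of a point $v$ with $|v|\leq2\ell$ lies in $B(v,\ell)$. Indeed, the cell is convex, and every location at distance in $(\ell,2\ell)$ from $v$ is within $\ell$ of $\gamma$. Inserting $y$ therefore leaves these cells unchanged.

If inserting $0$ changes the cell of a point $v$, then the old cell of $v$ meets the cell of $0$. A common location lies in $B(0,\ell)$ and within $\ell$ of $v$, so $|v|\leq2\ell$. Thus $\lambda^*(0,\gamma\cup y)=\lambda^*(0,\gamma)$, and Propositions \ref{P1}(ii) and \ref{P2} apply.
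\end{proof}

\subsection{Interactions based on the $k$-nearest neighbour graph}

Let $V^k(v,\gamma)$ be the set of the $k$ nearest neighbours of $v$ in $\gamma\setminus v$, with ties broken lexicographically, and let $n_k(v,\gamma)$ be the $k$-th of them. For a measurable $\Psi:\R^d\setminus\{0\}\to\R$, take $\lambda^*=ze^{-\beta h}$ with
$$h(x,\gamma)=\sum_{v\in V^k(x,\gamma)}\Psi(x-v)+\sum_{v\in\gamma:\;x\in V^k(v,\gamma\cup x)}\big[\Psi(v-x)-\Psi(v-n_k(v,\gamma))\big].$$

\begin{coro}
For any $\Psi$, $z$ and $\beta$, no Gibbs process of this model is hyperuniform.
\end{coro}

\begin{proof}
Let $\chi_{k+1,\ell}(0,\gamma)=1$ and $|y|>11\ell$. If $|v|>3\ell$, the ball $B(3\ell v/|v|,\ell)$ contains $k$ points of $\gamma\setminus v$, all closer to $v$ than the origin. So $v$ does not contribute to the second sum. If $|v|\leq3\ell$, the $k$ nearest neighbours of $v$ lie in $B(v,\ell)$ and are not affected by $y$. Hence $h(0,\gamma\cup y)=h(0,\gamma)$, and we conclude as before.
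\end{proof}

\section{Proofs of the main results}\label{S5}

\subsection{A second moment identity}

For $\bx,\by\in E$, abbreviate
$$a=\lambda^*(\bx,\Gamma),\quad b=\lambda^*(\by,\Gamma),\quad a'=\lambda^*(\bx,\Gamma\cup\by),\quad b'=\lambda^*(\by,\Gamma\cup\bx).$$
Applying \eqref{GNZ} twice to a sum over pairs, in either order, shows that
$$c:=ab'=ba'\qquad\nu\otimes\nu\otimes\P\text{-almost everywhere}.$$
For $v:E\times\cN\to\R$, define $v_\bx=v(\bx,\Gamma)$ and $v'_\bx=v(\bx,\Gamma\cup\by)$, and define $v_\by,v'_\by$ symmetrically. The \textit{innovation} of $v$ is
$$S(v)=\sum_{\bx\in\Gamma}v(\bx,\Gamma\setminus\bx)-\int v(\bx,\Gamma)\lambda^*(\bx,\Gamma)\,\nu(\mathrm{d}\bx).$$
The variance formula below is that of \cite{BMP08}. It uses only \eqref{GNZ}, so it also holds on a cube or a torus.

\begin{lemm}\label{L1}
Assume that $\E\int v^2\lambda^*\D\nu<\infty$ and that $cv'_\bx v'_\by$, $cv_\bx v'_\by$ and $abv_\bx v_\by$ are $\nu\otimes\nu\otimes\P$-integrable. Then $S(v)\in L^2$ and, for every $F\in L^2$,
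\begin{align}
\E[FS(v)]&=\E\int v\,D_\bx F\,\lambda^*\D\nu,\label{ibp}\\
\E S(v)^2&=\E\int v^2\lambda^*\D\nu+\E\iint q_v\D\nu\D\nu,\label{second}
\end{align}
where $q_v=c(v'_\bx-v_\bx)(v'_\by-v_\by)+(ab-c)v_\bx v_\by$. In particular, $\E S(v)=0$.
\end{lemm}

\begin{proof}
Write $S(v)=X-Y$ as in its definition. By \eqref{GNZ},
$$\E X^2=\E\int v^2\lambda^*+\E\iint cv'_\bx v'_\by,\qquad\E XY=\E\iint cv_\bx v'_\by,\qquad\E Y^2=\E\iint abv_\bx v_\by .$$
These identities hold first for $|v|$, which gives $X,Y\in L^2$ and justifies them for $v$. Symmetrizing the middle one gives \eqref{second}. Finally, $\E FX=\E\int F(\Gamma\cup\bx)v\lambda^*\D\nu$, which gives \eqref{ibp}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}

We use the weight $u=\chi/(1+\lambda^*)$. The next lemma is the key estimate.

\begin{lemm}\label{L2}
Almost everywhere, $-a-b\leq q_u\leq2a$. If $|x-y|>r$, then
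$$q_u\leq\chi(\bx,\Gamma)\chi(\by,\Gamma)\,(a-a')_+ .$$
\end{lemm}

\begin{proof}
We have $q_u=cu'_\bx u'_\by-cu_\bx u'_\by-cu'_\bx u_\by+abu_\bx u_\by$. Since $0\leq u\leq1$, $u\lambda^*\leq1$ and $c=ab'=ba'$, the four products are bounded by $a$, $a$, $b$ and $a$ respectively. This proves the first claim.

Let $|x-y|>r$. Adding one of the two points does not change the cut-off at the other, so $\chi(\bx,\Gamma)\chi(\by,\Gamma)$ factors out of $q_u$. We may assume that it equals $1$. If $ab=0$, then $c=0$ and $q_u=0$. Otherwise put $t=c/(ab)$, so that $a'=at$ and $b'=bt$. Reducing to a common denominator gives
\begin{equation}\label{factor}
q_u=(1-t)\,\frac{ab\,\big(1+t(a+b+ab)\big)}{(1+a)(1+b)(1+at)(1+bt)} .
\end{equation}
For $t\geq1$ this is non-positive. For $t<1$ we have $1+t(a+b+ab)\leq(1+a)(1+bt)$, and so $q_u\leq a(1-t)=a-a'$.
\end{proof}

Let $f$ be a test function. The bounds on the four products and $\rho<\infty$ show that Lemma \ref{L1} applies to $v=f(x)u(\bx,\gamma)$. Let $\bar q(y)$ be the expectation of $q_u(\bo,\by)$, integrated over both marks. By stationarity and Lemma \ref{L2},
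\begin{equation}\label{varS}
0\leq\E S(fu)^2\leq\theta\|f\|_2^2+\iint f(x)f(y)\bar q(y-x)\D x\D y,
\end{equation}
with $|\bar q|\leq2\rho$ and $\bar q\leq\kappa$ almost everywhere. For the first term we used $u^2\lambda^*\leq u\lambda^*$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $F=N_\Lambda-\E[N_\Lambda\mid\Gamma_{\Lambda^c}]$. We may assume $F\in L^2$. Since $D_\bx F=1$ for $x\in\Lambda$, identity \eqref{ibp} gives $\E[FS(\I_\Lambda u)]=\theta|\Lambda|$. By the Cauchy--Schwarz inequality and \eqref{varS},
$$\theta^2|\Lambda|^2\leq\E F^2\,\Big(\theta|\Lambda|+\int_\Lambda\int_\Lambda\kappa(y-x)\D x\D y\Big).$$
This is \eqref{main}. Under \eqref{R}, the double integral is at most $J|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\|\bar q_+\|_1\leq J$. Apply \eqref{varS} to the indicator of $[0,L]^d$ and divide by $L^d$. This gives
$$\int\bar q_-(y)\prod_{i=1}^d(1-|y_i|/L)_+\D y\leq\theta+J .$$
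Letting $L\to\infty$ yields $\|\bar q_-\|_1\leq\theta+J$. Hence, by \eqref{varS} and Young's inequality, $\E S(fu)^2\leq2(\theta+J)\|f\|_2^2$ for all test functions.

The function $h(x)=\int\E[u\lambda^*D_\bx F]\,\Q(\mathrm{d}m)$ is locally integrable by the proof of Lemma \ref{L1}. By \eqref{ibp},
$$\langle f,h\rangle^2=\Cov(F,S(fu))^2\leq2(\theta+J)\V(F)\|f\|_2^2 .$$
Taking the supremum over $f$ proves the first claim. For $F=N(f)$ we have $h=\theta f$, which gives \eqref{spectral}. If $N(f)\notin L^2$, that inequality is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}(ii)]
Take $\chi\equiv1$ and let $g(x)=\lambda^*(x,\Gamma)/(1+\lambda^*(x,\Gamma))\in[0,1]$. Formula \eqref{factor} can be written as
$$q_u=g(x)g(y)(1-t)\Big(1+(1-t)\frac{abt}{(1+at)(1+bt)}\Big),\qquad t=e^{-\Phi(x-y)},$$
and the last fraction is at most $1/t$. Thus $|q_u-g(x)g(y)\Phi_0(x-y)|\leq C\Phi_0(x-y)^2$ when $x-y$ is outside the given ball. Inside the ball, this difference has bounded expectation by Lemma \ref{L2}. By \eqref{second} and Plancherel's theorem,
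$$\E S(fu)^2\leq C\|f\|_2^2+\E\langle fg,\Phi_0*(fg)\rangle\leq C'\|f\|_2^2 .$$
If $N(f)\in L^2$, then $\Cov(N(f),S(fu))=\theta\|f\|_2^2$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{An upper bound in finite volume}

Let $\Lambda$ be a cube in $\R^d$ or a flat torus. In this subsection, $K$ is any continuous positive definite function, on $\R^d$ or on the torus, with values in $[0,1)$. Given a non-negative $\zeta\in L^1(\Lambda)$, consider the finite process whose density with respect to the Poisson process of intensity $\zeta$ is proportional to $\prod_{\{x,y\}\subset\gamma}(1-K(x-y))$. Its Papangelou intensity is
$$\lambda^*(x,\gamma)=\zeta(x)\prod_{y\in\gamma}(1-K(x-y))\leq\zeta(x).$$
We call $\zeta$ the \textit{activity}. Inequality \eqref{bochner} below is the one used in \cite{KKO13}.

\begin{lemm}\label{L3}
For every bounded $f$ and every finite signed measure $\sigma$,
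$$\V(N(f))\leq\E\int_\Lambda(f-K*\sigma)^2\lambda^*\D x+\langle\sigma,K*\sigma\rangle .$$
In particular, $\V(N(K*\sigma))\leq\langle\sigma,K*\sigma\rangle$ for every activity.
\end{lemm}

\begin{proof}
Let $\mathcal C$ be the space of bounded functions $G$ that vanish when $N_\Lambda$ is large enough. Lemma \ref{L1} applies to $v=DG$. Here $v'_x-v_x=v'_y-v_y=D_xD_yG$ and $ab-c=abK(x-y)$. Therefore
\begin{equation}\label{bochner}
\E S(v)^2\geq\E\int v^2\lambda^*\D x+\E\langle v\lambda^*,K*(v\lambda^*)\rangle .
\end{equation}
With \eqref{ibp} and the positive definiteness of $K$, we obtain
\begin{align*}
2\E[N(f)S(v)]-\E S(v)^2
&\leq\E\int\big[2(f-K*\sigma)v-v^2\big]\lambda^*\D x+\E\langle2\sigma-v\lambda^*,K*(v\lambda^*)\rangle\\
&\leq\E\int(f-K*\sigma)^2\lambda^*\D x+\langle\sigma,K*\sigma\rangle .
\end{align*}
It remains to show that $\{S(DG):G\in\mathcal C\}$ is dense among centred $L^2$ variables. The supremum of the left side is then $\V(N(f))$.

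Let $U\in L^2$ be orthogonal to this space. By \eqref{ibp}, $\mathcal E(U,G):=\E\int D_xU\,D_xG\,\lambda^*\D x$ vanishes for $G\in\mathcal C$. Since $\mathcal E(G,G)\leq2\E[G^2(N_\Lambda+\|\zeta\|_1)]$, this extends to all $G\in L^2$ supported on some $\{N_\Lambda\leq n\}$. Indeed, for such $G$ we may replace $U$ by $U\I\{N_\Lambda\leq n+1\}$ and use the Cauchy--Schwarz inequality. Take $\eta=\min\{1,(2-N_\Lambda/n)_+\}$ and $G=U\eta^2$. Expanding the differences gives
$$\mathcal E(U\eta,U\eta)=\mathcal E(U,U\eta^2)+\E\int U(\Gamma)U(\Gamma\cup x)(D_x\eta)^2\lambda^*\D x\leq\frac{\|\zeta\|_1+2n}{2n^2}\,\E U^2 ,$$
where we used \eqref{GNZ} in the last step. Fatou's lemma yields $\mathcal E(U,U)=0$. As the density of the process is positive, induction on the number of points shows that $U=U(\emptyset)$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

By Askey's theorem \cite{A73}, $(1-|x|)_+^p$ is positive definite on $\R^d$ for $p\geq(d+1)/2$. Since $w(x)=(d+1)\int_0^1(\ell-|x|)_+^d\D\ell$, it follows that $\hat w>0$ everywhere. Hence
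\begin{equation}\label{Khat}
\hat K(\xi)=\int\ell^d\,\hat w(\ell\xi)\,\mu(\mathrm{d}\ell)>0,\qquad\hat K\in L^1\cap L^2 .
\end{equation}
Put $K_n=\int_{(0,n]}w(\cdot/\ell)\mu(\mathrm{d}\ell)$ and $\Phi_n=-\log(1-K_n)$. Both are supported in $B(0,n)$, and $K_n$ and $K-K_n$ are positive definite. Since $K\leq K(0)<1$, we have $K\leq\Phi\leq CK$ and
$$0\leq\Phi_n-K_n\leq\Phi-K\leq CK^2\in L^1 .$$
Moreover, $\Phi_n\to\Phi$ in $L^2$.

\begin{proof}[Proof of (i)]
On the torus of side $4n$, consider the finite process with kernel $K_n$ and constant activity $z_n$. Its intensity depends continuously on $z_n$ and takes all positive values, so we can make it equal to $\rho$. Call this process, extended periodically, $\Gamma_n$. Lemma \ref{L3} with $\sigma=0$ gives
\begin{equation}\label{subP}
\V(N(f))\leq\rho\|f\|_2^2
\end{equation}
for $f$ supported in a period cell.

Let $V_n=\sum_{y\in\Gamma_n}\Phi_n(y)-\rho\int\Phi_n$. Lemma \ref{L3} with $\sigma=\delta_0$ and activity $z_ne^{-tK_n}$ shows that the second derivative of $t\mapsto\log\E e^{-tN(K_n)}$ is at most $K_n(0)\leq1$. Together with Jensen's inequality, this gives
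\begin{equation}\label{expmom}
1\leq\E e^{-tV_n}\leq\exp\{t^2/2+t\rho\|\Phi-K\|_1\},\qquad t\geq0 .
\end{equation}
The Papangelou intensity at the origin is $z_n'e^{-V_n}$ with $z'_n=\rho/\E e^{-V_n}$, and $z'_n$ stays in a compact subset of $(0,\infty)$. Along a subsequence, $z'_n\to z>0$ and $\Gamma_n$ converges in law, for the vague topology, to a stationary process $\Gamma$. By \eqref{subP}, the limit has intensity $\rho$ and satisfies \eqref{subP} for continuous, hence for all, test functions. In particular $\E N_\Lambda(N_\Lambda-1)\leq\rho^2|\Lambda|^2$, so $\Gamma$ has no multiple points.

Choose continuous, compactly supported $\eta_j:\R^d\to[0,1]$ with $\eta_j\to1$ pointwise and $\|(1-\eta_j)\Phi\|_2\leq2^{-j}$. Put
$$V^j(x,\gamma)=\sum_{y\in\gamma}(\eta_j\Phi)(y-x)-\rho\int\eta_j\Phi .$$
By \eqref{subP}, $V^j(x,\Gamma)$ converges almost surely and in $L^2$. Define $\lambda^*=z\exp(-\lim_jV^j)$ where the limit exists in $\R$, and $\lambda^*=0$ elsewhere. This function is translation invariant and has pair potential $\Phi$. The convergence in Definition \ref{tempered} follows from \eqref{subP} and $\Phi\in L^2$.

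It remains to check \eqref{GNZ} and the second moment. The function $\min\{e^{-v},M\}$ is $M$-Lipschitz in $v$. By \eqref{subP} and \eqref{expmom},
$$\limsup_n\E\big|e^{-V_n}-\min\{e^{-V^j(0,\Gamma_n)},M\}\big|\leq C/M+M\sqrt\rho\,2^{-j}.$$
Take $h(x,\gamma)$ bounded, continuous, compactly supported in $x$ and depending on $\gamma$ only in a fixed ball. Such functions determine the two measures in \eqref{GNZ}. Write the GNZ equation of the torus process for $h$. Its left side converges by uniform integrability. On its right side, use the last estimate and let $n$, then $j$, then $M$ tend to infinity. This gives \eqref{GNZ} for $\Gamma$. The same approximation and \eqref{expmom} with $t=2$ give $\E\lambda^*(0,\Gamma)^2<\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Gamma$ be tempered. Since $\Phi\geq0$, we have $c\leq ab$, so $N_\Lambda\in L^2$ for bounded $\Lambda$. For a cube $\Lambda$ and $x\in\Lambda$, put
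$$H(x)=\log\lambda^*(x,\Gamma_{\Lambda^c})=\log\lambda^*(x,\Gamma)+\sum_{y\in\Gamma_\Lambda}\Phi(x-y),\qquad p_\Lambda(x)=\E[\lambda^*(x,\Gamma)\mid\Gamma_{\Lambda^c}].$$
By the equivalence of the GNZ and DLR equations \cite{NZ79}, given $\Gamma_{\Lambda^c}$ the process $\Gamma_\Lambda$ is the finite process of Lemma \ref{L3} with activity $e^H$. Its conditional intensity function is $p_\Lambda$.

Let $\mathcal T$ be the tail $\sigma$-field and $p(x)=\E[\lambda^*(x,\Gamma)\mid\mathcal T]$. This is a stationary, $L^2$-continuous random field. By stationarity, reverse martingale convergence and temperedness,
\begin{equation}\label{bulk}
\E(p_\Lambda(x)-p(x))^2+\V(H(x))\longrightarrow0\qquad\text{as }\dist(x,\Lambda^c)\to\infty .
\end{equation}
Both terms are bounded uniformly in $\Lambda$ and $x\in\Lambda$. For the second, compare $\Lambda$ with $\Lambda\cup B(x,R_0)$ for a large fixed $R_0$. The sum changes by at most $\|\Phi\|_\infty N_{B(x,R_0)}$.

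\textit{Step 1: $p\equiv\rho$.} Take an independent copy of $\Gamma$ and mark the corresponding objects with a tilde. On $\Lambda$, put $h=\tilde H-H$ and $\sigma=\tilde p_\Lambda-p_\Lambda$, and extend both by zero. They lie in $L^2(\Lambda)$ almost surely. Fix the two exterior configurations, and let $\E_t$ refer to the finite process with activity $e^{H+th}$, $t\in[0,1]$. This is an exponential family with statistic $N(h)$.

For $F=N(h)$ and $F=N(K*\sigma)$, the function $\E_tF$ is continuous on $[0,1]$, because $F$ is integrable under $\E_0$ and $\E_1$. Its derivative on $(0,1)$ is $\Cov_t(F,N(h))$. Hence $\int_0^1\V_t(N(h))\D t=\langle h,\sigma\rangle$, and Lemma \ref{L3} gives
$$\langle\sigma,K*\sigma\rangle=\int_0^1\Cov_t\big(N(K*\sigma),N(h)\big)\D t\leq\langle\sigma,K*\sigma\rangle^{1/2}\langle h,\sigma\rangle^{1/2}.$$
Thus $\langle\sigma,K*\sigma\rangle\leq\langle h,\sigma\rangle$. As the cube grows, $\E\|h\|_2^2=o(|\Lambda|)$ by \eqref{bulk}, while $\E\|\sigma\|_2^2=O(|\Lambda|)$. Fix $n$ with $\mu((0,n])>0$. Then
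$$0\leq\E\langle\sigma,K_n*\sigma\rangle\leq\E\langle\sigma,K*\sigma\rangle=o(|\Lambda|).$$
Since $K_n\in L^1$, \eqref{bulk} allows us to replace $\sigma$ by $(\tilde p-p)\I_\Lambda$ in the first expectation, at a cost $o(|\Lambda|)$. Dividing by $|\Lambda|$, we find
$$\int K_n(y)\Cov(p(0),p(y))\D y=0 .$$
As $\hat K_n>0$, the spectral measure of $p-\rho$ vanishes. So $p(x)=\rho$ almost surely.

\textit{Step 2: the bound.} Let $f$ be a test function, $\Lambda$ a cube containing its support, and $\varphi$ a real Schwartz function. Conditioning on $\Gamma_{\Lambda^c}$ and applying Lemma \ref{L3},
$$\V(N(f))\leq\rho\|f-K*\varphi\|_2^2+\langle\varphi,K*\varphi\rangle+\V(\langle f,p_\Lambda\rangle).$$
The last term tends to zero as $\Lambda\nearrow\R^d$, by Step 1 and \eqref{bulk}. By Plancherel's theorem, the first two add up to
$$\frac1{(2\pi)^d}\int\frac{\rho|\hat f|^2}{1+\rho\hat K}\D\xi+\frac1{(2\pi)^d}\int\hat K(1+\rho\hat K)\Big|\hat\varphi-\frac{\rho\hat f}{1+\rho\hat K}\Big|^2\D\xi .$$
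The weight $\hat K(1+\rho\hat K)$ is even and integrable, and $\hat f$ is bounded. The second integral can therefore be made arbitrarily small, which proves \eqref{upper}.
\end{proof}

\begin{proof}[Proof of (iii)]
If $\int\Phi<\infty$, apply Theorem \ref{thm1} with $\kappa=\rho K$. Otherwise $\int K=\hat w(0)\int\ell^d\mu(\mathrm{d}\ell)=\infty$, so \eqref{Khat} and Fatou's lemma give $\hat K(\xi)\to\infty$ as $\xi\to0$. With $B=B(0,1)$, \eqref{upper} reads
\begin{equation}\label{ball}
\frac{\V(N_{B(0,R)})}{R^d}\leq\frac1{(2\pi)^d}\int\frac{\rho\,|\hat\I_B(\xi)|^2}{1+\rho\hat K(\xi/R)}\D\xi .
\end{equation}
The right side tends to zero by dominated convergence.
\end{proof}

\subsection{Proofs of Corollary \ref{C2} and Corollary \ref{C3}}

\begin{proof}[Proof of Corollary \ref{C2}]
For $j\geq0$ let $b_j=\frac12\min\{\psi(2^j),2^{-jd}\}$, and let $\mu=\sum_j(b_j-b_{j+1})\delta_{2^j}$. Its mass is $b_0\in(0,1/2]$. If $j$ is the least index with $2^j>|x|$, then
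$$K(x)\leq b_j\leq\tfrac12\min\{\psi(|x|),|x|^{-d},1\}.$$
So \eqref{M} holds and $\Phi\leq2K\leq\psi(|\cdot|)$. Moreover,
$$\int\ell^d\mu(\mathrm{d}\ell)\geq(1-2^{-d})\sum_jb_j2^{jd}=\infty ,$$
because $\sum_j\psi(2^j)2^{jd}=\infty$ by Cauchy condensation. Thus $\int\Phi=\infty$, and Theorem \ref{thm3} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $\phi(\ell)=1-\exp(-\beta\ell^{-s})$. For each $j$, $(-1)^j\phi^{(j)}(\ell)$ is asymptotic to a positive multiple of $\ell^{-s-j}$ as $\ell\to\infty$. Hence, for large $\ell_0$,
$$\mu(\mathrm{d}\ell)=\frac{(-1)^d\phi^{(d+2)}(\ell)}{(d+1)!}\,\ell^{d+1}\I\{\ell>\ell_0\}\D\ell$$
is a positive measure of mass less than $1$, with density comparable to $\ell^{-s-1}$. Repeated integration by parts gives $K(x)=\phi(|x|)$ for $|x|\geq\ell_0$. So $\Phi(x)=\beta|x|^{-s}$ there, and $K\in L^2$ since $s>d/2$. The dichotomy follows from Theorem \ref{thm3}(iii).

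The integral of $K(x-y)$ over $B(0,R)^2$ is $O(R^d)$, $O(R^d\log R)$ and $O(R^{2d-s})$ in the three cases. The lower bounds therefore follow from \eqref{main}.

For $s>d$, the upper bound is immediate from \eqref{ball}. For $s\leq d$ and small $\xi$, \eqref{Khat} gives $\hat K(\xi)\geq c_0\int_{\ell_0}^{1/|\xi|}\ell^{d-s-1}\D\ell$. Thus, for all $\xi\neq0$,
$$\frac1{1+\rho\hat K(\xi)}\leq\begin{cases}C|\xi|^{d-s},& s<d,\\ C/\log(2+1/|\xi|),& s=d.\end{cases}$$
Insert this in \eqref{ball} and use $|\hat\I_B(\xi)|^2\leq C(1+|\xi|)^{-d-1}$. For $d-1<s<d$, the right side is $O(R^{s-d})$. For $s=d$, splitting the integral at $|\xi|=\sqrt R$ shows that it is $O(1/\log R)$.
\end{proof}

\end{document}
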